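# Two passes are necessary and sufficient for streaming congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether two streamed multisets of $n$ rational points, with numerators and denominators at most $U$, are congruent. In the plane we give a two-pass turnstile algorithm with error $\delta$ and the optimal $O(\log(nU/\delta))$ bits of space. The best previous algorithms use three passes and more space. In every fixed dimension we give a two-pass algorithm with polylogarithmic space; the previous bound in dimension three was six passes and about $n^{5/6}$ bits. Finally, we prove that one pass requires $n^{\Omega(1/\log\log n)}$ bits, even for insertion-only streams of integer points in the plane. For such streams this bound is tight up to the constant in the exponent.

## 1. Introduction

The *height* of a reduced fraction $a/b$ is $\max(|a|,|b|)$. The height of a vector, matrix or complex number is the largest height of its real coordinates.

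The input consists of two multisets $A,B\subset\mathbb Q^d$, each with $n$ points of height at most $U$. They arrive as an interleaved stream of insertions. In the *turnstile* model there are also deletions, and the size promise concerns the final multisets.

*Congruence testing* asks whether $B=\rho A+t$ for some $\rho\in SO(d)$ and $t\in\mathbb R^d$. *Congruence identification* also asks for such a pair $(\rho,t)$. Throughout, $n,U\ge2$, the error probability is $\delta\le1/3$, logarithms are binary, and
$$\ell=\log(nU/\delta).$$

### Previous results

The best bounds known to us are due to Chang, Cheung, Tsai and Wu [CCTW].

| Problem | [CCTW] | This paper |
|---|---|---|
| Plane, turnstile | 3 passes, $O(\ell\log\log n\log\frac1\delta)$ bits | 2 passes, $O(\ell)$ bits |
| Plane, insertion-only | also 3 passes, $O(\ell\log n)$ bits | 2 passes, $O(\ell)$ bits |
| Plane, no repeated points | 3 passes, $O(\ell)$ bits | 2 passes, $O(\ell)$ bits |
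| Hashing $m$ planar multisets | 4 passes, $O(m(\ell+\log m))$ bits, insertion-only | 2 passes, same space, turnstile |
| $d=3$ | 6 passes, $O(n^{5/6}\log^4U\log n)$ bits, $\delta=1/3$ | 2 passes, $O(\ell^6)$ bits |
| Fixed $d\ge4$ | no result | 2 passes, $O_d(\ell^6)$ bits |
| One-pass lower bound, $U=n$ | $\Omega(\log n)$ | $n^{\Omega(1/\log\log n)}$ |

They also give an $\Omega(\ell)$ lower bound for identification with a constant number of passes, in the range where storing the input is not cheaper. They ask whether congruence hashing is possible in the turnstile model. As they explain, the lower bound for shift-homomorphic sketches in [AGMP] does not apply to this problem.

### New results

**Theorem 1.** Planar congruence identification has a two-pass turnstile algorithm with error at most $\delta$ that uses $O(\ell)$ bits. Initialization, each update and the final computation take $\ell^{O(1)}$ time.

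**Theorem 2.** For every fixed $d$, congruence identification in $\mathbb Q^d$ has a two-pass turnstile algorithm with error at most $\delta$ that uses $O_d(\ell^6)$ bits.

**Theorem 3.** Let $d\ge2$. Every one-pass algorithm for congruence testing with error at most $1/3$ needs $n^{\Omega(1/\log\log n)}$ bits, even for insertion-only streams of integer points in $[-n,n]^d$. For such streams with $d=2$, $n^{O(1/\log\log n)}$ bits suffice.

Thus Theorem 1 is optimal in both space and passes. It also answers the hashing question (Corollary 6).

The upper bounds count workspace and stored random bits. The lower bound applies to arbitrary algorithms, even with free access to a random string. We have not optimized the exponent 6 in Theorem 2, and that algorithm spends $U^{O_d(1)}\ell^{O(1)}$ time on a search between its passes.

## 2. Preliminaries

Let $c_S$ be the centroid of $S$, and let $V_S$ be the rational span of the differences of points of $S$.

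As in [CCTW], we store centroids modulo a prime and use *rational reconstruction* [WGD]: a rational of height at most $H$ is determined by its residue modulo a prime $p>2H^2$. Euclid's algorithm recovers it in $O(\log p)$ space and polylogarithmic time.

Let $\mathcal R_d$ be the set of rational rotations of height at most $U^{C}$, for a large enough constant $C=C(d)$. Then $|\mathcal R_d|=U^{O_d(1)}$.

**Lemma 4.** If $B=\rho A+t$, then some element of $\mathcal R_d$ agrees with $\rho$ on $V_A$. If $\rho\in\mathcal R_d$ and $B=\rho A+t$, then $t=c_B-\rho c_A$ has height $U^{O_d(1)}$.

*Proof.* Choose a basis $u_1,\dots,u_k$ of $V_A$ consisting of differences of points of $A$. Each $v_j=\rho u_j$ is a difference of points of $B$.

Start with $\rho_0$ the identity, and suppose that the orthogonal map $\rho_{j-1}$ sends $u_i$ to $v_i$ for all $i<j$. If $\rho_{j-1}u_j\ne v_j$, compose it with the reflection whose normal is $\rho_{j-1}u_j-v_j$. This reflection exchanges these two vectors. It fixes $v_1,\dots,v_{j-1}$ because inner products are preserved. This defines $\rho_j$.

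If $k=d$, then $\rho_k=\rho$. Otherwise, correct the determinant if necessary by reflecting in a rational hyperplane containing $V_B$. All of this takes $O_d(1)$ arithmetic operations, so heights remain $U^{O_d(1)}$.

For the second claim, $t=b-\rho a$ for some $a\in A$ and $b\in B$. ∎

## 3. The plane: two passes and optimal space

Identify the plane with $\mathbb C$. For $e\ge1$ put
$$M_e(S)=\sum_{z\in S}(z-c_S)^e .$$
The moment algorithm of [CCTW] uses such sums to find candidate rotations, and a further pass to verify them. We show that eight consecutive moments of a *random large order* do both jobs.

The next lemma is an instance of Skolem's $p$-adic method; bounds of this type appear in [PS]. We use Strassmann's theorem: over a complete non-archimedean field, a nonzero power series whose coefficients tend to zero has at most $m$ zeros in the valuation ring, where $m$ is the largest index of a coefficient of minimum valuation.

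**Lemma 5.** Let $f(e)=\sum_{j=1}^k a_jy_j^e$, where $k\ge1$, the $a_j$ are nonzero integers, and the $y_j$ are distinct nonzero Gaussian integers. Let $q$ be an odd prime dividing no $|y_j|^2$. Then there is $b\in\{0,1,2,3\}$ such that $f(4x+b)=0$ for at most $kq^2$ integers $x\ge0$.

*Proof.* Put $Q=q^2-1$, a multiple of 4. Group the $y_j$ into classes according to $y_j^4$. The only roots of unity in $\mathbb Q(i)$ are $\pm1,\pm i$, so this is also the grouping according to $y_j^Q$. The class of $y_1$ has at most four elements. By the Vandermonde determinant, the sum of $a_jy_j^b$ over this class is nonzero for some $b\in\{0,1,2,3\}$. Fix this $b$.

Work in the completion of $\mathbb Q(i)$ at a prime above $q$, with valuation $v(q)=1$. It is unramified, and its residue field has $q$ or $q^2$ elements. Hence $y_j^Q\equiv1\pmod q$. For each $a\in\{0,4,\dots,Q-4\}$, taking $q$-adic logarithms gives
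$$f(a+b+Qx)=\sum_{j=1}^{k'}c_j\exp(\lambda_jx)=\sum_{m\ge0}\frac{s_m}{m!}x^m,\qquad s_m=\sum_jc_j\lambda_j^m .$$
Here $k'\le k$ is the number of classes, the $\lambda_j$ are distinct, and $v(\lambda_j)\ge1$. The coefficient of the class of $y_1$ is nonzero, since $y_j^a$ is constant on that class.

By Vandermonde again, $s_0,\dots,s_{k'-1}$ are not all zero. Rescale so that their minimum valuation is 0. The sequence $s_m$ satisfies the recurrence with characteristic polynomial $\prod_j(X-\lambda_j)$, in which the coefficient of $s_{m-j}$ has valuation at least $j$. By induction, $v(s_m)\ge m-k'+1$.

Since $v(m!)\le m/2$, the coefficients $s_m/m!$ tend to zero and have positive valuation for $m\ge2k'$. Some earlier coefficient has valuation at most 0. Strassmann's theorem gives fewer than $2k$ zeros for each of the $Q/4$ values of $a$. ∎

### The algorithm

Let $N_1=\lceil nU/\delta\rceil^{C_1}$ and $N_2=\lceil nU/\delta\rceil^{C_2}$, for constants $1\ll C_1\ll C_2$. Choose $e$ uniformly from $\{4,8,\dots,4N_1\}$. Choose a uniform prime $p\equiv3\pmod4$ in $[N_2,2N_2]$. All sums are kept in the field $\mathbb F_p[i]$.

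1. **First pass.** Compute $c_A$ and $c_B$.
2. **Second pass.** Compute $M_e(S),\dots,M_{e+7}(S)$ for $S=A,B$.
3. **Candidates.** The rotation $1$ is always a candidate. For each $b\in\{0,1,2,3\}$ for which the quotient
$$w_b=\frac{M_{e+b+4}(B)\,M_{e+b}(A)}{M_{e+b+4}(A)\,M_{e+b}(B)}$$
is defined, apply rational reconstruction to $w_b$. Add as candidates the fourth roots of the result that lie in $\mathcal R_2$.
4. **Test.** Accept a candidate $\rho$ if $M_{e+b}(B)=\rho^{e+b}M_{e+b}(A)$ in $\mathbb F_p[i]$ for $b=0,1,2,3$. Output it together with the reconstruction of $c_B-\rho c_A$. If no candidate is accepted, report "not congruent".

*Proof of Theorem 1.* Consider the following $U^{O(1)}$ sequences over $\mathbb Q(i)$, indexed by $j\ge1$:
$$f_A(j)=M_j(A),\qquad f_\rho(j)=M_j(B)-\rho^jM_j(A)\quad(\rho\in\mathcal R_2).$$
Each is an integer combination of $j$-th powers of at most $2n$ distinct nonzero points. Call it *nontrivial* if some coefficient is nonzero.

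The sequence $f_A$ is nontrivial unless $A$ is a single repeated point. Since $|A|=|B|$, the sequence $f_\rho$ is nontrivial exactly when $B-c_B\ne\rho(A-c_A)$.

We claim that the following holds with probability at least $1-\delta/2$.

> (∗) For each nontrivial sequence $f$ there is $b\in\{0,1,2,3\}$ such that $f(e+b)$ and $f(e+b+4)$ are both nonzero modulo $p$.

Multiply the points of a sequence by $n$ and by all denominators occurring in $A$, $B$ and $\rho$. Each of these factors is smaller than $p$. The points become Gaussian integers of modulus $U^{O(n)}$. The product of their norms has $O(n^2\log U)$ prime factors, so Lemma 5 applies with $q=(nU)^{O(1)}$. For large $C_1$, a union bound shows that all the required values are nonzero in $\mathbb Q(i)$, except with probability $\delta/4$.

After scaling, each of these values is a Gaussian integer of modulus $U^{O(nN_1)}$. It is therefore divisible by only $O(nN_1\log U)$ rational primes. There are $\Omega(N_2/\log N_2)$ choices for $p$, so another union bound proves (∗) for large $C_2$.

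Assume (∗). Every accepted $\rho$ has $f_\rho$ trivial, so it is a valid rotation. Its translation is recovered by Lemma 4.

Conversely, suppose that $A$ and $B$ are congruent. If $A$ is a single repeated point, the candidate $1$ is accepted. Otherwise take a valid $\rho\in\mathcal R_2$. It is nonzero modulo $p$, because $\rho\bar\rho=1$. By (∗) for $f_A$, some $w_b$ is defined, and it equals $\rho^4$. This number has height $U^{O(1)}$, so it is reconstructed correctly. Hence $\rho$ is a candidate, and it passes the test.

The algorithm stores $O(1)$ numbers of $O(\ell)$ bits. Powers are computed by repeated squaring. Square roots in $\mathbb Q(i)$, and hence fourth roots, reduce to integer square roots. The prime is found by rejection sampling with the Miller–Rabin test, in $O(\ell)$ space and $\ell^{O(1)}$ time, with additional error at most $\delta/2$. Both passes maintain only modular sums, so deletions are supported. ∎

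**Corollary 6 (turnstile congruence hashing).** Given $m$ planar multisets in a turnstile stream, two passes and $O(m(\ell+\log m))$ bits suffice to assign them $\lceil\log m\rceil$-bit labels such that, with probability $1-\delta$, labels agree exactly for congruent multisets. A congruence for each such pair can be recovered from the stored data.

*Proof.* Use the same $e$ and $p$ for all multisets, with error parameter $\delta/m^2$. Store the centroid and the eight moments of each multiset. These decide all pairs. Label each multiset by the least index in its congruence class. ∎

## 4. Every fixed dimension

A congruence maps the lattice generated by the differences of $A$ onto the corresponding lattice of $B$, and there are only $O_d(1)$ isometries between two lattices. Arvind and Rattan [AR] used lattices for congruence of rational point sets in the RAM model.

In a stream, this lattice can be too large to store, because the points may have many different denominators. We replace it by a *quantile* of a distribution on lattices of small height.

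### 4.1 Sampling a lattice in one pass

Define a distribution $\mathcal D_S$ as follows. Choose $a_0$ uniformly from the distinct points of $S$. Then repeatedly choose $a_j$ uniformly from the distinct points of $S$ outside the affine hull of $a_0,\dots,a_{j-1}$, until there are none. Output the lattice generated by the vectors $a_j-a_0$.

This lattice has full rank in $V_S$. If $B=\rho A+t$, then $\mathcal D_B=\rho\mathcal D_A$.

We use the $\ell_0$-sampler of Jowhari, Sağlam and Tardos [JST], with polynomially small failure probability. For each constant $c$, it is a random linear sketch of vectors $x\in\mathbb Z^N$ with entries bounded by $N^c$, using $O(\log^3N)$ bits including its seed. Up to total variation distance $N^{-c}$, it returns a uniform element of the support of $x$, or reports that $x=0$. As in [AGM], we combine sketches after the pass has ended.

**Lemma 7.** For any constant $C$, one turnstile pass and $O_{d,C}(\ell^3)$ bits suffice to sample from $\mathcal D_S$ up to total variation distance $(\delta/nU)^C$.

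*Proof.* For a point $a$, let $\tilde a\in\mathbb Z^{d+1}$ be the vector $(1,a)$ multiplied by the product of the denominators of $a$. Let $m_a$ be the multiplicity of $a$ in $S$. Take $d+1$ independent samplers, padding the universe to size $N=(nU/\delta)^{O_{d,C}(1)}$. With each sampler, sketch all $d+1$ vectors $(m_a\tilde a_j)_a$, for $0\le j\le d$. Counters can be kept modulo an integer exceeding twice their largest possible final magnitude.

After the pass, let $F$ be the affine hull of the points chosen so far, initially empty. Compute integer linear forms $\varphi_1,\dots,\varphi_k$, with $k\le d+1$ and coefficients of size $U^{O_d(1)}$, that all vanish at $\tilde a$ exactly when $a\in F$.

Put $\varphi=\sum_jM^j\varphi_j$, where the integer $M=U^{O_d(1)}$ exceeds $2|\varphi_j(\tilde a)|$ for all $j$ and all points $a$ of height at most $U$. For such points, $\varphi(\tilde a)=0$ if and only if $a\in F$.

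The vector $(m_a\varphi(\tilde a))_a$ thus has support $S\setminus F$, and it is a known integer combination of the sketched vectors. An unused sampler is independent of $F$, so it supplies the next point. ∎

### 4.2 Lattice quantiles

Fix $S$ with $V_S\ne0$. In this subsection all lattices are contained in $V_S$ and have full rank. Put
$$v(\Lambda)=-\log\operatorname{covol}(\Lambda),\qquad \operatorname{dist}(\Lambda,\Lambda')=\log[\Lambda+\Lambda':\Lambda]+\log[\Lambda+\Lambda':\Lambda'].$$
The second isomorphism theorem gives
$$v(\Lambda+\Lambda')+v(\Lambda\cap\Lambda')=v(\Lambda)+v(\Lambda').\tag{1}$$
The function dist is a metric, since $[\Lambda+\Lambda'':\Lambda]\le[\Lambda+\Lambda':\Lambda]\,[\Lambda'+\Lambda'':\Lambda']$.

If $\operatorname{dist}(\Lambda,\Lambda')=\log N$, then $N\Lambda\subseteq\Lambda'\subseteq N^{-1}\Lambda$. So a ball of radius $R\ge1$ contains $2^{O_d(R)}$ lattices. By clearing denominators, any two lattices in the support of $\mathcal D_S$ are at distance at most $K$, for a positive integer $K=O_d(\log U)$ independent of $S$.

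Given samples $\Lambda_1,\dots,\Lambda_m$ from $\mathcal D_S$, define
$$g(\Lambda)=\frac1m\sum_{i=1}^m v(\Lambda+\Lambda_i).$$
For $\tau\in[1/3,2/3]$, a *$\tau$-quantile* of the sample is any lattice minimizing $g(\Lambda)-\tau v(\Lambda)$. Up to an additive constant, this objective equals
$$\frac1m\sum_i\Big(\tau\log[\Lambda+\Lambda_i:\Lambda]+(1-\tau)\log[\Lambda+\Lambda_i:\Lambda_i]\Big).\tag{2}$$

Expression (2) lies between $1/3$ and $2/3$ of the average distance from $\Lambda$ to the samples. Any lattice that does at least as well as $\Lambda_1$ therefore has average distance at most $2K$ from the samples. Hence quantiles exist, and they belong to
$$\mathcal C=\{\Lambda:\operatorname{dist}(\Lambda,\Lambda')\le3K\text{ for every }\Lambda'\in\operatorname{supp}\mathcal D_S\}.$$
This set does not depend on the sample, and $|\mathcal C|=2^{O_d(K)}$.

Put $\varepsilon=1/(18K+3)$ and $\tau_j=1/3+j\varepsilon$ for $0\le j\le6K+1$. The next proof is a noisy version of the monotonicity of parametric submodular minimizers [T].

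**Lemma 8.** For a suitable $m=O_d(\ell^3)$, take two independent samples of size $m$ from $\mathcal D_S$. Let $Q_j$ be any $\tau_j$-quantile of the first sample when $j$ is even, and of the second sample when $j$ is odd. With probability at least $1-\delta/3$, we have $Q_j=Q_{j+1}$ for some $j$.

*Proof.* Let $g,g'$ be the functions defined by the two samples. Fix $\Lambda,\Lambda'\in\mathcal C$ with $\Lambda\not\subseteq\Lambda'$, and put $\Delta=\log[\Lambda+\Lambda':\Lambda']>0$. The two numbers
$$g(\Lambda+\Lambda')-g(\Lambda'),\qquad g'(\Lambda+\Lambda')-g'(\Lambda')\tag{3}$$
are empirical means of the same random variable, which takes values in $[0,\Delta]$. By Hoeffding's inequality, they differ by at least $\varepsilon\Delta$ with probability at most $4\exp(-m\varepsilon^2/2)$. For a suitable $m=O_d(K^2(K+\log\frac1\delta))$, with probability $1-\delta/3$ this happens for no such pair. Assume so.

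Suppose that $\Lambda=Q_j$ is not contained in $\Lambda'=Q_{j+1}$. Name the samples so that $g$ defines $\Lambda$ and $g'$ defines $\Lambda'$. Optimality and (1) give
$$g(\Lambda)-g(\Lambda\cap\Lambda')\le\tau_j\Delta,\qquad g'(\Lambda+\Lambda')-g'(\Lambda')\ge(\tau_j+\varepsilon)\Delta .$$
We have $(\Lambda\cap\Lambda')+\Lambda_i\subseteq(\Lambda+\Lambda_i)\cap(\Lambda'+\Lambda_i)$. So applying (1) to $\Lambda+\Lambda_i$ and $\Lambda'+\Lambda_i$ and averaging gives
$$g(\Lambda+\Lambda')-g(\Lambda')\le g(\Lambda)-g(\Lambda\cap\Lambda').$$
The numbers in (3) thus differ by at least $\varepsilon\Delta$, a contradiction.

Therefore $Q_0\subseteq Q_1\subseteq\dots\subseteq Q_{6K+1}$. The two ends are at distance at most $6K$, and every strict inclusion has index at least 2. One of the $6K+1$ inclusions must be an equality. ∎

### 4.3 Proof of Theorem 2

In the first pass, use Lemma 7 to draw $m$ samples from each of $\mathcal D_A$ and $\mathcal D_B$, with total statistical error at most $\delta/3$. This uses $O_d(\ell^6)$ bits. Also compute both centroids modulo a sufficiently large prime of $O_d(\ell)$ bits.

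The identity is always a candidate rotation, which covers the case $V_A=0$. If the sampled lattices are nonzero, compute $Q_j$ from the sample of $A$ for even $j$, and from the sample of $B$ for odd $j$. To do so, search the ball of radius $3K$ around one sampled lattice. Comparisons can be made exactly: multiplying (2) by $m(18K+3)$ gives the logarithm of an integer with $O(mK^2)=O_d(\ell^5)$ bits.

For each pair $Q_j,Q_{j+1}$, search $\mathcal R_d$ for the rotations that map the lattice from $A$ onto the lattice from $B$. Keep one rotation for each distinct restriction to $V_A$. By Minkowski's lemma, a finite subgroup of $GL_k(\mathbb Z)$ injects into $GL_k(\mathbb F_3)$. So each pair contributes at most $3^{d^2}$ candidates.

For each candidate $\rho$, reconstruct $t=c_B-\rho c_A$, discarding the candidate if reconstruction fails. The algorithm aborts if a sampling failure would make it exceed its space bound.

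Suppose that $B=\rho A+t$. Pulling the sample of $B$ back by $\rho$ gives a second independent sample from $\mathcal D_A$, and it takes quantiles to quantiles. By Lemmas 8 and 4, with probability $1-\delta/3$ some candidate agrees with $\rho$ on $V_A$. That candidate is a valid congruence.

In the second pass, test $\rho A+t=B$ for each of the $O_d(K)$ candidates. All points involved have $O_d(\ell)$-bit codes. Compare the standard fingerprints $\sum_z x^{\operatorname{code}(z)}$ at a random $x$ in a sufficiently large prime field. With $O_d(\ell)$ bits per candidate, the total error of these tests is at most $\delta/3$. ∎

## 5. One pass does not suffice

The lower bound has three steps.

1. We construct one small perturbation $E$ that is invisible to every function satisfying a short approximate recurrence in many directions (Lemma 9).
2. From a small-space algorithm we extract a low-dimensional family of functions that detect $E$ (Lemma 10).
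3. We show that some function in this family satisfies such a recurrence (Lemma 11).

**Notation.** Write $\mathbb T=\mathbb R/\mathbb Z$, and let $\|\cdot\|$ be the distance to 0 in $\mathbb T$. Let $k$ be sufficiently large. All implied constants are absolute.

Let $q_j=\pi_j\bar\pi_j$, for $1\le j\le k$, be the first $k$ primes congruent to 1 modulo 4, factored in $\mathbb Z[i]$. Put
$$D=\prod_jq_j=2^{O(k\log k)},\qquad \mathcal U_h=\Big\{\prod_j(\pi_j/\bar\pi_j)^{a_j}:0\le a_j<h\Big\}.$$
By unique factorization, $\mathcal U_h$ consists of $h^k$ distinct rotations. Also $D^{h-1}\mathcal U_h\subset\mathbb Z[i]$. Set
$$W=D\,\mathcal U_2,\qquad L=|W|=2^k\le D,\qquad r=\lfloor L^{1/6}\rfloor .$$
Thus $W$ is a large set of lattice points on a circle of radius $D$, as in Erdős's unit-distance construction. We will repeatedly use $\log D=L^{o(1)}$.

We identify a finitely supported function $x$ on $\mathbb Z[i]$ with the two-variable Laurent polynomial $\sum_ux(u)T^u$.

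### 5.1 A universal perturbation

**Lemma 9.** There are an integer $K=D^{O(1)}$ and a nonzero integer-valued function $E$ on
$$X=\{u\in\mathbb Z[i]:|u|\le K\},$$
with $\sum_uE(u)=0$ and $\|E\|_1=D^{O(1)}$, that have the following property. Let $p\in\{0,\pm1\}^{r+1}$ be nonzero, and let $\alpha:X\to\mathbb T$ satisfy
$$\Big\|\sum_{j=0}^rp_j\,\alpha(u+jw)\Big\|\le\eta$$
whenever $w\in W$ and $u,u+w,\dots,u+rw\in X$. Then $\|\langle\alpha,E\rangle\|\le K\eta$.

*Proof.* Put $P_w=\sum_jp_jT^{jw}$. We construct $E$, independent of $p$, such that for every $p$
$$E=\sum_{w\in W}Q_wP_w,\tag{4}$$
where the $Q_w$ have integer coefficients, and their $\ell_1$-norms and support radii are $D^{O(1)}$. Pairing (4) with $\alpha$ then proves the lemma for a large enough $K=D^{O(1)}$.

Dividing each $P_w$ by a signed monomial, we may assume $p_0=1$. Let $J=r^3$, $M=Dr^5$, and $Y=\{a+bi:0\le a,b<M\}\subset\mathbb Z[i]$. Every polynomial below has support radius $D^{O(1)}$.

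*Step 1: an integer representation with large coefficients.* Fix distinct $w_0,\dots,w_r\in W$, and let
$$\Delta=\prod_{a<b}(T^{w_b}-T^{w_a}).$$
Up to a signed monomial, $\Delta=\prod_{l=1}^m(1-T^{v_l})$, where $m\le r^2$ and $0<|v_l|\le2D$.

For $x_0\in\mathbb Z^Y$, define $x_1,\dots,x_m\in\mathbb Z^Y$ by
$$x_l(u)=\sum_{j\ge0}x_{l-1}(u-jv_l)\qquad(u\in Y),$$
where all functions are zero outside $Y$. If $x_l$ vanishes on $\partial_l=\{u\in Y:u+v_l\notin Y\}$, then $x_{l-1}=(1-T^{v_l})x_l$.

We have $|\partial_l|\le4DM$. If $x_0\in\{0,1\}^Y$, then $0\le x_l\le M^{r^2}$. The number of possible lists of boundary values is therefore at most
$$(M^{r^2}+1)^{4DMr^2}<2^{M^2}.$$
So two choices of $x_0\in\{0,1\}^Y$ have the same boundary values. Their difference $E_1$ is nonzero and has coefficients in $\{0,\pm1\}$. It satisfies $E_1=\Delta G$, where $G$ is integral and $\|G\|_1\le M^{r^2+2}$.

The system $\sum_j(T^{w_a})^jp_j=P_{w_a}$, for $0\le a\le r$, has Vandermonde determinant $\Delta$. Since $p_0=1$, Cramer's rule writes $\Delta$ as a combination of the $P_{w_a}$, with integral multipliers of $\ell_1$-norm at most $r!$. Hence there are integral $G_w$ with
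$$E_1=\sum_{w\in W}G_wP_w,\qquad\|G_w\|_1\le r!\,M^{r^2+2}\le2^J.\tag{5}$$

*Step 2: an approximate real representation with small coefficients.* Put
$$\Phi_j=\frac1L\sum_{w\in W}T^{jw},\qquad\Psi=-\sum_{j=1}^rp_j\Phi_j ,$$
so that $\frac1L\sum_wP_w=1-\Psi$.

For a character $\xi$ of the group $\mathbb G=\mathbb Z[i]/2M\mathbb Z[i]$, write $\hat x(\xi)=\sum_ux(u)\xi(u)$, and define
$$\sigma(\xi)=4r\sum_{j=1}^r|\hat\Phi_j(\xi)|^2 .$$
This does not depend on $p$. Cauchy–Schwarz gives $|2\hat\Psi(\xi)|^2\le\sigma(\xi)$. For each $1\le j\le r$ the points $jw$ are distinct in $\mathbb G$, so Parseval gives $\mathbb E_\xi\,\sigma(\xi)=4r^2/L$.

Consider the quadratic form
$$q(x)=\mathbb E_\xi\,(1+\sigma(\xi))^J|\hat x(\xi)|^2$$
on $\mathbb R^{\mathbb G}$. Its eigenvalues are $(1+\sigma(\xi))^J\ge1$, and
$$\ln\det q\le J\cdot4M^2\cdot\frac{4r^2}{L}\le M^2.$$
By eigenvalue interlacing, its restriction to $\mathbb R^Y$ also has determinant at most $\exp(M^2)$.

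By Minkowski's theorem, a positive definite form in $N$ variables takes a value at most $N\det^{1/N}$ at some nonzero integer vector. So there is a nonzero $E_2\in\mathbb Z^Y$, independent of $p$, with $q(E_2)\le3M^2$.

For $0\le j\le J$, the support of $\Psi^jE_2$ injects into $\mathbb G$, because $JrD\le M/2$. Parseval and Cauchy–Schwarz give
$$\|\Psi^jE_2\|_1\le2M\cdot2^{-j}\sqrt{q(E_2)}\le4M^2\,2^{-j}.$$
With $R=\sum_{j<J}\Psi^jE_2$ and $Z=\Psi^JE_2$, we obtain
$$E_2=R(1-\Psi)+Z,\qquad\|R\|_1\le8M^2,\qquad\|Z\|_1\le4M^2\,2^{-J}.\tag{6}$$

*Step 3: rounding.* Let $E=E_1E_2$. It is nonzero, since Laurent polynomials form a domain. It is independent of $p$ and has $\ell_1$-norm at most $4M^4$. Its coefficients sum to zero because $\Delta$ divides it.

We shorten the representation $E=\sum_wG_wE_2P_w$ using the Koszul relations $P_{w'}P_w-P_wP_{w'}=0$. Define the antisymmetric array
$$\Omega_{ww'}=\frac{R\,(G_w-G_{w'})}{L}.$$
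By (5) and (6),
$$\sum_{w'}\Omega_{ww'}P_{w'}=G_wE_2-G_wZ-\frac{RE_1}{L}.$$
Round every coefficient of $\Omega$ to a nearest integer, preserving antisymmetry, and call the result $\tilde\Omega$. Put
$$Q_w=G_wE_2-\sum_{w'}\tilde\Omega_{ww'}P_{w'}.$$
These polynomials are integral, and (4) holds by antisymmetry. Moreover,
$$Q_w=G_wZ+\frac{RE_1}{L}+\sum_{w'}(\Omega_{ww'}-\tilde\Omega_{ww'})P_{w'}.$$
The first two terms have $\ell_1$-norm $D^{O(1)}$ by (5) and (6). So does the last, since each rounding error has $D^{O(1)}$ nonzero coefficients, all of absolute value at most $1/2$. ∎

### 5.2 From an algorithm to a low-dimensional family

Keep $K$, $X$ and $E$ from Lemma 9. Put $h=100$ and $\kappa=1/(5Kr^2)$, and define
$$X'=\{z\in D^{-h}\mathbb Z[i]:|z|\le2K\},$$
$$\Gamma=\{z\mapsto\rho z+t:\ \rho\in\mathcal U_h,\ t\in D^{-h}\mathbb Z[i],\ |t|\le K\}.$$
Every $\gamma\in\Gamma$ maps $X$ into $X'$. Let $V=X\sqcup X'$ be the formal disjoint union, and let $N=|V|$. Both $N$ and $|\Gamma|$ are $D^{O(1)}$.

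**Lemma 10.** There is $n_0=D^{O(1)}$ with the following property. Let $n\ge n_0$. Suppose that an $s$-bit one-pass insertion-only algorithm tests congruence of $n$-point integer multisets in $[-n,n]^d$ with error at most $1/n$. Then there are

- a set $\Gamma_1\subseteq\Gamma$ with $|\Gamma_1|\ge|\Gamma|/2$,
- a set $I\subseteq V$ with $|I|\le s+O(\log D)$, and vectors $C_u\in\{0,\pm1\}^I$ for $u\in V$,
- functions $\theta^\gamma=(\alpha^\gamma,\beta^\gamma)\in\mathbb T^X\times\mathbb T^{X'}$ for $\gamma\in\Gamma_1$,

such that for every $\gamma\in\Gamma_1$:

(i) $\alpha^\gamma(u)+\beta^\gamma(\gamma u)$ is constant over $u\in X$;

(ii) $\|\langle\alpha^\gamma,E\rangle\|\ge1/4$;

(iii) $\|\theta^\gamma(u)-\langle C_u,\theta^\gamma|_I\rangle\|\le\kappa$ for every $u\in V$.

The use of many independent blocks and Fourier analysis follows the streaming-to-sketching reduction of [HLY]; see also [JLY]. We need a version for exact problems on insertion-only streams, so we give a full proof.

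*Proof.* Choose an integer $b=D^{O(1)}$ such that $H=\lceil2N\log(b+1)\rceil$ satisfies $b\ge2H|\Gamma|/\kappa^2$. This is possible because $H$ grows only logarithmically with $b$.

*The streams.* The prefix consists of $b$ independent blocks. Each block is a uniform element of $\{0,1\}^V$. Its part in $X$ is inserted into $A$, and its part in $X'$ is inserted into $B$. Let $(x_A,x_B)$ be the sum of the blocks, and write $|x|$ for the total mass of a nonnegative vector $x$.

For $\gamma\in\Gamma$ and an integer $j$ with $|j|\le H$, put
$$z=x_B-\gamma x_A+j\,\gamma E,\qquad\omega_j=(z,|x_A|)\in\mathbb Z^{X'}\times\mathbb Z .$$
Here $\gamma$ acts on signed multisets by moving their points. Write $z=z^+-z^-$ for the positive and negative parts.

The suffix inserts $\gamma^{-1}z^+$ into $A$ and $z^-$ into $B$. It then pads $A$ to size $n$ with $\lfloor n/10\rfloor$ copies of the point $0$, $\lfloor n/5\rfloor$ copies of the point $1$, and copies of the point $i$ for the remainder. It inserts the same numbers of copies of $\gamma(0),\gamma(1),\gamma(i)$ into $B$. **The suffix depends only on $\gamma$ and $\omega_j$.**

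At the end, $\gamma A-B=j\,\gamma E$ as signed multisets. In particular $|B|=|A|=n$.

All points lie in $D^{-2h}\mathbb Z[i]$ and have modulus at most $3K$. We present them to the algorithm scaled by $D^{2h}$, in a coordinate plane of $\mathbb R^d$. Choose $n_0=D^{O(1)}$ large enough that:

- the scaled coordinates are at most $n_0$ in absolute value;
- the multisets have at most $n_0/20$ points before padding;
- $n_0\ge8(2H+1)$.

The multiplicities force any isometry from $A$ to $B$ to agree with $\gamma$ on $0,1,i$, and hence on the whole plane. So the multisets are congruent exactly when $j=0$.

*Fixing the states.* Give each block, and the suffix, its own tape of fresh random bits. Condition on all of the algorithm's randomness and on its memory state after each block. The blocks are then independent, and block $a$ is uniform on some set $S_a\subseteq\{0,1\}^V$.

There are at most $2^s$ states. So with probability at least $3/4$, every $S_a$ has density at least $2^{-s}/(4b)$.

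Let $\operatorname{err}(\gamma,j)$ be the conditional error probability. The quantity $\mathbb E_\gamma\sum_j\operatorname{err}(\gamma,j)$ has expectation at most $1/8$, so it is at most $1/4$ with probability at least $1/2$. Fix a conditioning with both properties. Then
$$\Gamma_1=\Big\{\gamma\in\Gamma:\sum_{|j|\le H}\operatorname{err}(\gamma,j)\le\tfrac12\Big\}$$
contains at least half of $\Gamma$.

*Finding the functions.* Fix $\gamma\in\Gamma_1$, and let $\nu_j$ be the conditional law of $\omega_j$. Define the signed measure
$$\zeta=\sum_{|j|\le H}(-1)^j\frac{\binom{2H}{H+j}}{\binom{2H}{H}}\,\nu_j .$$
The coefficient of $\nu_0$ is 1, and all other coefficients have absolute value at most 1. The algorithm's answer is now a fixed function of $\omega_j$, the same for all $j$. The set on which it accepts has $\zeta$-measure at least $1-\sum_j\operatorname{err}(\gamma,j)\ge1/2$.

The support of $\zeta$ has at most $(2H+1)(b+1)^N$ points. By Fourier inversion, some $(\beta,c)\in\mathbb T^{X'}\times\mathbb T$ satisfies
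$$|\hat\zeta(\beta,c)|\ge\frac1{2(2H+1)(b+1)^N}.$$
On the other hand, $\nu_j$ is the translate of $\nu_0$ by $(j\,\gamma E,0)$, and $\binom{2H}H\ge4^H/(2H+1)$. Hence
$$|\hat\zeta(\beta,c)|\le(2H+1)\,|\hat\nu_0(\beta,c)|\,\sin^{2H}\!\big(\pi\langle\beta,\gamma E\rangle\big).$$
Since $2(2H+1)^2(b+1)^N\le2^H$, it follows that
$$|\hat\nu_0(\beta,c)|\ge2^{-H},\qquad\|\langle\beta,\gamma E\rangle\|\ge1/4 .$$
Set $\beta^\gamma=\beta$ and $\alpha^\gamma(u)=c-\beta(\gamma u)$. Then (i) holds. Because $E$ has sum zero, (ii) holds as well.

*Low dimension.* Let $\mu_a$ be the uniform distribution on $S_a$. By independence, $\hat\nu_0(\beta,c)=\prod_a\hat\mu_a(\theta^\gamma)$. Using $1-\cos2\pi\phi\ge8\|\phi\|^2$ and $1-y\le-\ln y$, we get
$$8\sum_{a=1}^b\mathbb E_{x,x'\in S_a}\|\langle\theta^\gamma,x-x'\rangle\|^2\le\sum_{a=1}^b\big(1-|\hat\mu_a(\theta^\gamma)|^2\big)\le2H .$$
Sum over $\gamma\in\Gamma_1$. By averaging, there are an index $a$ and a point $x'\in S_a$ with
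$$\mathbb E_{x\in S_a}\sum_{\gamma\in\Gamma_1}\|\langle\theta^\gamma,x-x'\rangle\|^2\le\frac{H|\Gamma|}{4b}\le\frac{\kappa^2}8 .$$
By Markov's inequality and the triangle inequality, there is a set $S\subseteq S_a$ of size at least $2^{N-s}/(8b)$ such that
$$\|\langle\theta^\gamma,x-y\rangle\|\le\kappa\qquad\text{for all }x,y\in S\text{ and all }\gamma\in\Gamma_1.\tag{7}$$

Let $I\subseteq V$ be maximal such that no two distinct elements of $S$ agree outside $I$. Then $|S|\le2^{N-|I|}$, so $|I|\le s+\log(8b)$.

For $u\notin I$, maximality gives $x,y\in S$ that agree outside $I\cup\{u\}$ and have $x(u)-y(u)=1$. Put $C_u=(y-x)|_I$. Then (7) gives (iii). For $u\in I$, let $C_u$ be the unit vector at $u$. ∎

### 5.3 No such family has small dimension

**Lemma 11.** Any objects as in Lemma 10 have $|I|>L^{0.04}$.

*Proof.* Suppose that $|I|\le L^{0.04}$. Put $r_0=\lceil L^{0.05}\rceil$ and $m=\lceil L^{0.08}\rceil$.

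*One function is spanned by random others.* Say that a list of elements of $\Gamma_1$ *spans* $\gamma$ if $\theta^\gamma|_I$ is within $\kappa$, in every coordinate, of a sum of fewer than $r_0$ terms $\pm\theta^{\gamma'}|_I$ with $\gamma'$ from the list.

We have $2^{r_0}>\lceil1/\kappa\rceil^{|I|}$. So in any list of $r_0$ elements, two distinct subsets have sums that are within $\kappa$ in every coordinate of $I$. It follows that one member of the list is spanned by the others.

In a list of $2r_0$ elements, therefore, fewer than $r_0$ members fail to be spanned by the others. By symmetry and averaging, there is $\gamma_0\in\Gamma_1$ that is spanned, with probability at least $1/2$, by $2r_0-1$ independent uniform elements of $\Gamma_1$.

*A few progressions in $X'$ control all progressions in $X$.* Let $\mathcal F$ be the set of motions $\lambda(z)=\rho z+u$ such that $\rho\in\mathcal U_2$ and $\lambda(0),\lambda(D),\dots,\lambda(rD)\in X$. These sequences of points are exactly the progressions in Lemma 9.

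Let $\Gamma'=\{\gamma\lambda:\gamma\in\Gamma,\ \lambda\in\mathcal F\}$. An element of $\Gamma'$ has its rotation in $\mathcal U_{h+1}$ and its translation in $X'$. It maps $0,D,\dots,rD$ into $X'$. Since $\log1.01<0.015$,
$$\frac{|\Gamma'|}{|\Gamma_1|}\le10\cdot1.01^k\le L^{0.02}.$$

Draw $\lambda'_1,\dots,\lambda'_m$ independently and uniformly from $\Gamma'$. Fix $\lambda\in\mathcal F$. Each $\lambda'_a\lambda^{-1}$ lies in $\Gamma_1$ with probability at least $L^{-0.02}$, and conditioned on this it is uniform in $\Gamma_1$.

By a Chernoff bound, at least $L^{0.06}/2$ of these elements lie in $\Gamma_1$, except with probability $\exp(-L^{0.06}/8)$. They form at least $L^{0.01}/5$ independent batches of size $2r_0-1$. So they fail to span $\gamma_0$ with probability $\exp(-\Omega(L^{0.01}))$.

Since $|\mathcal F|=D^{O(1)}$, a union bound lets us fix $\lambda'_1,\dots,\lambda'_m$ such that:

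> (∗∗) For every $\lambda\in\mathcal F$, the elements $\lambda'_a\lambda^{-1}$ that lie in $\Gamma_1$ span $\gamma_0$.

*A common recurrence.* Consider the equations
$$\sum_{j=0}^rp_j=0,\qquad\sum_{j=0}^rp_j\,C_{\lambda'_a(jD)}=0\quad(1\le a\le m),$$
where $\lambda'_a(jD)$ is regarded as an element of $X'$. These are $m|I|+1$ scalar equations with coefficients in $\{0,\pm1\}$. Since $(2r+3)^{m|I|+1}<2^{r+1}$, the pigeonhole principle gives a nonzero solution $p\in\{0,\pm1\}^{r+1}$.

Fix $\lambda\in\mathcal F$. If $\gamma=\lambda'_a\lambda^{-1}\in\Gamma_1$, then (i), (iii) and the choice of $p$ give
$$\Big\|\sum_jp_j\,\alpha^\gamma(\lambda(jD))\Big\|=\Big\|\sum_jp_j\,\beta^\gamma(\lambda'_a(jD))\Big\|\le(r+1)\kappa .$$
By (∗∗) and (iii), the function $\alpha^{\gamma_0}$ is pointwise within $(r_0+|I|)\kappa\le2r_0\kappa$ of a signed sum of fewer than $r_0$ such functions $\alpha^\gamma$. Therefore
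$$\Big\|\sum_jp_j\,\alpha^{\gamma_0}(\lambda(jD))\Big\|\le3r_0(r+1)\kappa\le r^2\kappa .$$
This holds for every $\lambda\in\mathcal F$. Lemma 9 now gives $\|\langle\alpha^{\gamma_0},E\rangle\|\le Kr^2\kappa=1/5$, which contradicts (ii). ∎

### 5.4 Proof of Theorem 3

*Lower bound.* Since $n_0=2^{O(k\log k)}$, for every large $n$ we can choose $k=\Omega(\log n/\log\log n)$ with $n_0\le n$. Given an $s$-bit algorithm with error $1/3$, run $O(\log n)$ copies and take the majority, which reduces the error to $1/n$. Lemmas 10 and 11 give
$$O(s\log n)+O(\log n)\ge2^{0.04k}.$$
Hence $s=n^{\Omega(1/\log\log n)}$.

*Upper bound for planar integer points.* Let $a_1$ be the first point of $A$. Count its copies until a different point $a_2$ of $A$ arrives. A valid rotation maps $a_2-a_1$ to a Gaussian integer of the same norm. By the divisor bound, this leaves $n^{O(1/\log\log n)}$ candidates $\rho$. If $a_2$ never arrives, the single candidate $\rho=1$ suffices.

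Take a sufficiently large prime $p=n^{O(1)}$ and uniform $x,y\in\mathbb F_p^\times$. Define
$$\phi(S)=\sum_{z\in S}x^{\operatorname{Re}z}\,y^{\operatorname{Im}z}.$$
Maintain the exact coordinate sums of $A$ and $B$, the value $\phi(B)$, and the value $\phi(\rho(A-a_1))$ for each candidate $\rho$. Discard a candidate if it ever produces a non-integer point.

At the end, for each surviving $\rho$, the coordinate sums determine the only possible $t$ with $B=\rho(A-a_1)+t$. Accept if, for some $\rho$, this $t$ is a Gaussian integer and
$$\phi(B)=x^{\operatorname{Re}t}\,y^{\operatorname{Im}t}\,\phi(\rho(A-a_1)).$$
A valid congruence always passes. By the Schwartz–Zippel lemma, each invalid candidate passes with probability $O(n/p)$, and a union bound finishes the proof. ∎
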